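\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\begin{center}
{\large\bf On large reversible cores, and the limits of KAM tori.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A reversible core is an attractor in the sense of Ruelle which is also a repeller. Gonchenko and Turaev introduced this third type of attractor and asked whether it accounts for the large sets seen at the attractor-repeller merger. We prove that large and strange reversible cores are generic. For a $C^\infty$-generic reversible map, every KAM torus of dimension $m\geq 2$ is a Hausdorff limit of reversible cores which are indecomposable $m$-dimensional continua with minimal, weakly mixing dynamics. In fact, the Baire-typical limit of KAM tori is such a core. No elliptic orbits are needed. In codimension one, all but countably many KAM tori are themselves reversible cores, and the cores fill a set of positive volume. The proof rests on the fact that the twist at a KAM torus can be removed, to all orders, by an arbitrarily small reversible perturbation.
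\end{abstract}

\section{Introduction}

{\em The question of a large core.}
In many time-reversible models, the numerically computed attractor and repeller occupy almost the same large region of the phase space \cite{GGK,GGKT}. Gonchenko and Turaev \cite{GT} proposed an explanation based on the definition of attractor due to Ruelle \cite{Ru} and Hurley \cite{Hu}. Such an attractor can coincide with a repeller, and it is then called a {\em reversible core}. A core attracts nothing, yet it keeps nearby orbits close in both directions of time, even in the presence of a small noise.

It is proved in \cite{GT} that symmetric elliptic orbits of generic two-dimensional reversible maps are cores. The other generic examples we know of are the adding machines of Bonatti and D\'iaz \cite{BD}. In both cases the core is totally disconnected and the motion on it is almost periodic, so all the complexity of mixed dynamics lies outside the core. This is far from the numerical pictures. Accordingly, \cite{GT} leaves open whether the observed large sets are cores, whether they are related to elliptic orbits, and what produces them when the set of fixed points of the involution is too small for elliptic orbits to exist.

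Behind these questions there is a more basic one. Can an attractor of the third type, in a generic smooth system, be large and carry irregular dynamics of its own? We show that it can, and that such attractors are present wherever there is a KAM torus with at least two frequencies.

\bigskip

{\em Strange reversible cores.}
Take a generic reversible map, and close the family of its $m$-dimensional KAM tori, $m\geq2$, in the Hausdorff metric. (The tori are required to be homologically non-trivial in a given region, see Section 2.) Theorem 1 says that the typical element of this closure is not a torus. It is an indecomposable continuum of topological dimension $m$, whose upper box dimension is that of the whole phase space. The dynamics on it is minimal and weakly mixing, so almost any two orbits come arbitrarily close and separate to a macroscopic distance infinitely often.

This continuum is a reversible core. It is also the common Hausdorff limit of a sequence of hyperbolic strange attractors and a sequence of hyperbolic strange repellers, which is an exact form of the merger.

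The result applies, for example, to three-dimensional maps whose involution fixes a curve, where the fixed set has less than half the dimension of the phase space. Here the tori have codimension one, and Theorem 2 gives more: the cores fill a set of positive volume.

\bigskip

{\em Removable twist.}
Strange minimal sets are usually built by the method of Anosov and Katok \cite{AK,FH}; the invariant pseudo-circles of Handel \cite{Han} and Herman \cite{He1} are well-known examples of such sets. At every step the method needs a map conjugate to a rigid rotation, so the resulting systems are very special. Near a KAM torus, by contrast, the frequencies vary from one torus to another.

Our main tool, Theorem 3, says that for $m\geq 2$ this twist is no obstruction. An arbitrarily small reversible perturbation makes the map conjugate to a rigid rotation in a whole neighbourhood of the given torus. The reason is that $\T^m$ has a diffeomorphism $h$ for which the mean value of the matrix $(Dh)^{-1}$ is zero. A rotation written in the coordinates $h$ does not change its frequencies, to first order, when a constant drift is added. We can therefore alternate three operations indefinitely: remove the twist, make one Anosov-Katok step, and restore a tiny twist so that KAM theory makes the outcome persistent.

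\bigskip

{\em Related work and limitations.}
Periodic spots near elliptic points were constructed in \cite{GeT,GT}. Berger and Bochi \cite{BB} used KAM theory to make a finite Anosov-Katok construction persistent. The idea of studying the Baire-typical limit of KAM tori is Herman's. Invariant tori which are not graphs were found by Herman \cite{He2} for symplectic maps with indefinite torsion, and Kaloshin, Koval and Pan \cite{KKP} obtain meandering tori from isoenergetic degeneracy. Bonatti and Shinohara \cite{BS} construct $C^1$-generic aperiodic classes with various dynamics; these are totally disconnected.

We do not decide whether the particular sets computed in \cite{GGK,GGKT} are cores. Our cores have zero topological entropy, and the method does not work on surfaces; see the remarks at the end of the paper.

\section{KAM tori, their limits, and reversible cores}

Fix $m\geq2$ and $k\geq1$. Let $M$ be a closed connected manifold of dimension $n=m+k$, with an involution $g$ and a $g$-invariant Riemannian metric. Manifolds, diffeomorphisms and vector fields are of class $C^\infty$. Let $\mathcal R$ be the space of diffeomorphisms $f$ such that $f^{-1}=g\circ f\circ g$, with the $C^\infty$ topology. It is a Baire space. All perturbations are taken in $\mathcal R$.

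An open set $V$ is an {\em absorbing domain} if $f(cl\,V)\subset V$. We use the following form of the definition from \cite{GT}.
\begin{itemize}
\item A compact invariant chain-transitive set $K\neq M$ is a {\em reversible core} if it has arbitrarily small absorbing neighbourhoods both for $f$ and for $f^{-1}$.
\end{itemize}
If $V$ is absorbing for $f$, then $g(V)$ is absorbing for $f^{-1}$. Hence for a set with $g(K)=K$ it is enough to consider $f$.

A {\em tube} is an open subset of $M$ with coordinates $(x,y)\in\T^m\times B$ in which
$$g(x,y)=(-x,y).$$
Here $\T^m=\R^m/\Z^m$ and $B\subset\R^k$ is a ball centred at zero. The {\em central torus} of the tube is $\{y=0\}$. We write $R_\alpha(x,y)=(x+\alpha,y)$. A vector $\omega\in\R^m$ is Diophantine if, for some $\gamma,\tau>0$,
\begin{equation}\label{dio}
dist(\ell\cdot\omega,\Z)\geq\gamma|\ell|^{-\tau}\quad\mbox{for all }\ell\in\Z^m\setminus\{0\}.
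\end{equation}
\begin{itemize}
\item A {\em KAM torus} of $f$ is the central torus of a tube in which
$$f(x,y)=(x+\omega+O(|y|),\;y+O(|y|^2)),$$
with $\omega$ Diophantine. No condition on the twist is imposed.
\item A {\em rigid torus} of $f$ is the central torus of a tube in which $f=R_\alpha$ for some $\alpha\in\R^m$.
\end{itemize}

KAM tori appear in nearly integrable reversible maps and around symmetric elliptic fixed points \cite{Se,BHS}. Tubes also exist when $Fix(g)$ is small. For instance, if locally $g(z_1,z_2,z_3)=(z_1,-z_2,-z_3)$, then a standard torus of revolution about the $z_3$-axis is the central torus of a tube with $m=2$, $k=1$.

Fix a tube $U$ whose coordinates extend to a larger tube $U'\supset cl\,U$. An $m$-torus in $U$ is {\em principal} if its projection to $\T^m$ has non-zero degree.
\begin{itemize}
\item Let $\mathcal K(f)$ be the closure, in the Hausdorff metric, of the set of principal KAM tori of $f$.
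\end{itemize}
This is a compact metric space. Its elements are continua, invariant under $f$ and $g$, which project onto the whole of $\T^m$. Recall that a continuum is {\em indecomposable} if it is not the union of two proper subcontinua.\\

\noindent{\bf Theorem 1.} {\em For a generic $f\in\mathcal R$, there is a residual subset of $\mathcal K(f)$ every element $K$ of which has the following properties.
\begin{enumerate}
\item[(a)] $K$ is a reversible core.
\item[(b)] $K$ is an indecomposable continuum of topological dimension $m$ and upper box dimension $n$.
\item[(c)] $f|_K$ is minimal, uniquely ergodic, and weakly mixing with respect to its invariant measure.
\item[(d)] $K$ is the Hausdorff limit of a sequence of non-trivial uniformly hyperbolic attractors $A_j$, and also of the repellers $g(A_j)$.
\end{enumerate}
In particular, every Hausdorff neighbourhood of a principal KAM torus contains uncountably many such cores.}\\

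\noindent{\bf Theorem 2.} {\em Let $k=1$. For a generic $f\in\mathcal R$, all principal KAM tori, with at most countably many exceptions, are reversible cores. If $f$ has a principal KAM torus, then the union of its cores contains a set of positive volume.}\\

The choice of $U$ is not a restriction. The space of tubes is separable, and for a given torus the property of being principal is open in this space. So every KAM torus is principal in some tube from a fixed countable family, and the theorems apply to all KAM tori of a generic map at once.

The theorems are also not vacuous. By Theorem 3 and Lemma 3 below, every map with a principal KAM torus or a principal rigid torus (the identity, for example) lies in the closure of an open set of maps with $\mathcal K(f)\neq\emptyset$.

\section{Removal of the twist}

\subsection{Two reversible perturbations.}
Let $X$ be a vector field with $g_*X=-X$, and let $\phi=\exp(X/2)$. Then $\phi\circ f\circ\phi$ is reversible, and it is close to $f$ when $X$ is small. We will often use the following case.

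Let $h$ be an odd diffeomorphism of $\T^m$, and let $\beta\in\R^m$ be a constant vector field. In a tube, take $X=\chi(y)\,h_*\beta$, where $\chi$ is a cut-off function equal to $1$ near zero. The field $h_*\beta$ is even in $x$, so $g_*X=-X$. Near the central torus the new map is
\begin{equation}\label{kick}
\phi\circ f\circ\phi,\qquad \phi(x,y)=\big(h(h^{-1}(x)+\beta/2),\,y\big).
\end{equation}
For fixed $h$ it tends to $f$ in $C^\infty$ as $\beta\to0$. With $h=id$, this adds $\beta$ to the frequency.

The second construction glues a reversible map $f$ to an integrable map $F_0(x,y)=(x+\Omega(y),y)$, in a tube where the two are $C^1$-close. Consider the involutions $I=f\circ g$ and $I_0=F_0\circ g$. In the coordinates $(x-\Omega(y)/2,y)$ the involution $I_0$ is linear. In these coordinates write $I_0\circ I=id+2\Delta$, with $\Delta$ small. The identity $I\circ I=id$ gives Bochner's relation
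$$(id+\Delta)\circ I=I_0\circ(id+\Delta).$$
Put $S=id+\chi(y)\Delta$. If $\chi\Delta$ is $C^1$-small, then $S$ is a diffeomorphism, and
\begin{equation}\label{glue}
\tilde f=S\circ I\circ S^{-1}\circ g,\qquad F=S^{-1}\circ I_0\circ S\circ g
\end{equation}
are reversible, since each is the product of an involution and $g$. Well inside the region $\{\chi=1\}$ we have $\tilde f=F_0$ and $F=f$. Away from the support of $\chi$ we have $\tilde f=f$ and $F=F_0$.

\subsection{A rotation which ignores a constant drift.}

\noindent{\bf Lemma 1.} {\em For $m\geq2$ there is an odd diffeomorphism $h$ of $\T^m$, of the form identity plus a periodic function, such that}
\begin{equation}\label{zero}
\int_{\T^m}Dh(\theta)^{-1}\,d\theta=0.
\end{equation}

{\em Proof.} For a diffeomorphism $h_0$ compactly supported in the unit ball $B_1\subset\R^m$, put
$$E(h_0)=\int_{B_1}\big((Dh_0)^{-1}-Id\big).$$
We first show that the trace of $E(h_0)$ can be made as negative as we wish.

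Let $A^{-1}=diag(-m,-m,1,\dots,1)$. Then $\det A>0$ and $tr\,A^{-1}<0$. Since $GL^+(m,\R)$ is connected, there is a diffeomorphism $h_2$, compactly supported in $B_1$, which equals $A$ near zero. For small $\eta,s>0$, let $h_1$ be a radial diffeomorphism, compactly supported in $B_1$, which equals $\theta\mapsto s\theta$ on $B_{1-\eta}$ and whose radial derivative is at least $s$ everywhere. Then $\|(Dh_1)^{-1}\|\leq1/s$. For $h_0=h_2\circ h_1$ and small $s$,
$$\int_{B_1}tr\,(Dh_0)^{-1}\leq\frac1s\Big(vol(B_{1-\eta})\,tr\,A^{-1}+C\,vol(B_1\setminus B_{1-\eta})\Big),$$
where $C$ depends only on $h_2$. Fix $\eta$ so that the bracket is negative, and let $s\to0$. This proves the claim.

Now let $\mathcal S$ be the group of signed permutation matrices. Choose distinct points $c_Q\in\T^m$, $Q\in\mathcal S$, with $c_{-Q}=-c_Q$, and choose $t_0$ so that the balls $B(c_Q,t_0)$ are embedded and disjoint. For $0<t\leq t_0$ put
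$$h(\theta)=c_Q+tQ\,h_0\big(Q^{-1}(\theta-c_Q)/t\big)\quad\mbox{on }B(c_Q,t),$$
and $h=id$ elsewhere. This diffeomorphism is odd. The average of $QEQ^{-1}$ over $\mathcal S$ is $(tr\,E/m)\,Id$, so
$$\int_{\T^m}(Dh)^{-1}=\Big(1+t^m\,\frac{|\mathcal S|}{m}\,tr\,E(h_0)\Big)Id.$$
Choose $h_0$ so that the bracket is negative at $t=t_0$. It then vanishes for some $t<t_0$. $\square$\\

\noindent{\bf Theorem 3.} {\em Let $T$ be a KAM torus of $f\in\mathcal R$, of dimension $m\geq2$. Arbitrarily close to $f$ in $\mathcal R$ there is a map for which the same torus $T$ is rigid.}\\

{\em Proof.} Say that $T$ has {\em order} $N$ if it is the central torus of a tube in which
\begin{equation}\label{ordN}
f(x,y)=\big(x+\omega+a(x,y)+O(|y|^{N+1}),\;\;y+b(x,y)+O(|y|^{N+2})\big).
\end{equation}
Here $\omega$ is Diophantine, and $a$, $b$ are homogeneous polynomials in $y$ of degrees $N$ and $N+1$. A KAM torus has order $1$. We show that an arbitrarily small perturbation raises the order by one.

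{\em Averaging.} The lowest-order terms of the identity $f\circ g\circ f=g$ give
\begin{equation}\label{par}
a(-x-\omega,y)=a(x,y),\qquad b(-x-\omega,y)=-b(x,y).
\end{equation}
In particular $b$ has zero mean in $x$. Let $P(y)$ be the mean of $a$. Since $\omega$ is Diophantine, the equations
$$u(x+\omega,y)-u(x,y)=a(x,y)-P(y),\qquad v(x+\omega,y)-v(x,y)=b(x,y)$$
have unique smooth solutions with zero mean. By uniqueness and (\ref{par}), $u$ is odd in $x$ and $v$ is even. Hence $(x-u,y-v)$ are again tube coordinates near $T$. In them
\begin{equation}\label{nf}
f(x,y)=\big(x+\omega+P(y)+O(|y|^{N+1}),\;\;y+O(|y|^{N+2})\big).
\end{equation}
Thus, {\em if $a$ has zero mean, then $T$ has order $N+1$}.

{\em Killing the mean.} Start from (\ref{nf}). Using (\ref{kick}) with $h=id$, replace $\omega$ by a nearby rational vector $\alpha\in q^{-1}\Z^m$. Take $h$ from Lemma 1 and put $h_q(\theta)=h(q\theta)/q$. This is an odd diffeomorphism of $\T^m$ which commutes with the translation by $\alpha$ and still satisfies (\ref{zero}).

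Now apply (\ref{kick}) with $h_q$ and with a vector $\beta$ such that $\alpha+\beta$ is Diophantine. We choose $\beta$ after $q$, so this perturbation is also as small as we wish. In the tube coordinates $(\theta,y)$, where $x=h_q(\theta)$, the new map is
$$\begin{array}{rl}
\bar\theta&=\beta/2+h_q^{-1}\big(h_q(\theta+\beta/2)+\alpha+P(y)+O(|y|^{N+1})\big)\\[4pt]
&=\theta+\alpha+\beta+Dh_q(\theta+\beta/2)^{-1}P(y)+O(|y|^{N+1}),\\[4pt]
\bar y&=y+O(|y|^{N+2}).
\end{array}$$
We used here that $2N\geq N+1$. This is of the form (\ref{ordN}), and by (\ref{zero}) its term of degree $N$ has zero mean. So $T$ has order $N+1$ for the new map.

{\em Cutting off.} A given neighbourhood of $f$ in $\mathcal R$ contains a $C^r$-open neighbourhood, for some finite $r\geq1$. After $r$ steps we obtain a map in the latter for which $T$ has order $r+1$. This map is $R_{\omega'}+O(|y|^{r+1})$ for some $\omega'$. Apply (\ref{glue}) with $F_0=R_{\omega'}$ and the cut-off $\chi(y/\rho)$. Since $\Delta=O(|y|^{r+1})$, the $C^r$-norm of $\chi(y/\rho)\Delta$ is $O(\rho)$. For small $\rho$, the map $\tilde f$ is therefore still in our neighbourhood, and it equals $R_{\omega'}$ near $T$. $\square$

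\section{Dynamics near a rigid torus}

Let $\mathcal X$ be the space of pairs $(f,K)$, where $f\in\mathcal R$ and $K$ is a continuum with $f(K)=K=g(K)$. It carries the product of the $C^\infty$ and Hausdorff topologies. We call $(f,T)$ a {\em rigid pair} if $T$ is a principal rigid torus of $f$.

Fix a dense sequence $\varphi_1,\varphi_2,\dots$ in $C^0(M)$. For $j\geq1$ and $\delta=1/j$, consider the following properties of a pair $(f,K)$.
\begin{enumerate}
\item[(P1)] $K$ lies in an absorbing domain whose closure is contained in the open $\delta$-neighbourhood of $K$.
\item[(P2)] $K$ is not the union of two subcontinua which are both at Hausdorff distance at least $\delta$ from $K$.
\item[(P3)] For some $\varepsilon<\delta$, the set $K$ contains more than $\varepsilon^{\delta-n}$ points at mutual distances greater than $\varepsilon$.
\item[(P4)] For some $s\geq1$, all $i,i'\leq j$, and every invariant probability measure $\mu$ on $K$,
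$$\Big|\int\varphi_i\cdot(\varphi_{i'}\circ f^s)\,d\mu-\int\varphi_i\,d\mu\int\varphi_{i'}\,d\mu\Big|<\delta.$$
\item[(P5)] $f$ has a non-trivial uniformly hyperbolic attractor at Hausdorff distance less than $\delta$ from $K$.
\item[(P6)] For some $L$, every orbit segment of length $L$ in $K$ is at Hausdorff distance less than $\delta$ from $K$.
\item[(P7)] For some $L$, the Birkhoff averages of length $L$ of $\varphi_1,\dots,\varphi_j$ have oscillation less than $\delta$ on $K$.
\item[(P8)] $K$ is covered by finitely many open subsets of $M$ of diameter less than $\delta$, no $m+2$ of which have a common point.
\end{enumerate}

\noindent{\bf Lemma 2.} {\em For every $j$, each of these properties defines an open subset $\mathcal P$ of $\mathcal X$, and every rigid pair is a limit of rigid pairs which belong to $\mathcal P$.}\\

{\em Proof.} Property (P2) is open because the space of continua is compact, so that a sequence of decompositions has a limit which is a decomposition. Property (P4) is open because limits of invariant measures are invariant, and (P5) because hyperbolic attractors persist and vary continuously. The openness of the others is immediate.

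Let $(f,T)$ be a rigid pair, with $f=R_\alpha$ in a tube $W\subset U$ around $T$. By (\ref{kick}) we may replace $\alpha$ by any nearby vector, after shrinking $W$. Property (P8) holds for any $m$-torus, and (P6), (P7) hold as soon as $\alpha$ is Diophantine.

For the remaining properties take $\alpha\in q^{-1}\Z^m$, and take $W$ as thin as needed. Let $\Sigma$ be the finite group generated by $x\mapsto-x$ and the translations by $q^{-1}\Z^m$. It acts on $\T^m$ and on $W$. Its action on $\T^m$ is free outside a finite set.

\medskip
{\em An absorbing domain: (P1).} Put $r=|y|$ and $\psi(x_1)=\frac\rho2\sin2\pi qx_1$, with $\rho$ small. Consider the field
$$X=\chi(r)\Big(\psi'\,\frac{\partial}{\partial x_1}-(r-\rho)\,\psi\,\frac{\partial}{\partial r}\Big),$$
where $\chi=1$ on $[\rho/2,3\rho/2]$ and $\chi$ is supported in $(\rho/4,2\rho)$. It commutes with $R_\alpha$ and satisfies $g_*X=-X$. On the boundary of the $R_\alpha$-invariant domain $V=\{r<\rho+\psi\}$ we have
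$$X(r-\rho-\psi)=-\psi^2-(\psi')^2<0.$$
So $V$ is absorbing for the reversible map $f\circ\exp(tX)$, for every $t>0$. This map equals $R_\alpha$ near $T$, so $T$ remains rigid.

\medskip
{\em Tentacles: (P2) and (P3).} Let $W^+=W\cap\{y_1>0\}$ and $\varepsilon>0$. Choose three smooth arcs, parametrized by $t\in[0,1]$, which leave $T$ in the direction of $y_1$, then stay in $W^+$, and are each $\varepsilon/2$-dense in $W^+$. The set where $\Sigma$ does not act freely has codimension $m\geq2$, and $n\geq3$. By general position, we may assume that the arcs are embedded and that all their images under $\Sigma$ are pairwise disjoint.

Extend each arc slightly at both ends, and surround it by a thin cylinder $C$ with coordinates $(z,t)$. Here $z$ ranges over an $(n-1)$-disc, and $T\cap C$ is a flat $m$-disc in $\{t=0\}$. We take the cross-sections of $C$ of diameter less than $\varepsilon/2$, and so small that all images of the three cylinders under $\Sigma$ are disjoint.

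In each $C$ take a compactly supported diffeomorphism which preserves $z$ and sends $(0,0)$ to $(0,1)$. Copying these by $\Sigma$, we get a diffeomorphism $H$ of $W$ which is isotopic to the identity and commutes with $g$ and $R_\alpha$. Hence $T'=H(T)$ is a principal rigid torus of the same map $f$. It is Hausdorff close to $T$ when $W$ is thin and $\varepsilon$ is small.

Call the point $(0,1)$ of each of the three cylinders a {\em tip}. For $0<t_0<1$, the set $T'\cap C\cap\{t>t_0\}$ is open in $T'$ and its boundary lies in the cross-section $\{t=t_0\}$. So a subcontinuum of $T'$ which contains two tips meets all these cross-sections, and is $\varepsilon$-dense in $W^+$. If $T'$ is the union of two subcontinua, one of them contains two tips. This gives (P2).

Moreover, $T'$ itself is $\varepsilon$-dense in $W^+$. It therefore contains at least $c\,\varepsilon^{-n}$ points at mutual distances greater than $\varepsilon$, with $c>0$ depending only on $W$. For small $\varepsilon$ this gives (P3).

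\medskip
{\em A mixing time: (P4).} Put $w(\theta)=(\sin2\pi q\theta_1,\dots,\sin2\pi q\theta_m)$ and $v=(\frac1{2q},\dots,\frac1{2q})$, so that $w(\theta+v)=-w(\theta)$. For a large number $A$ consider the non-invertible map $h_A(\theta)=\theta+Aw(\theta)$. It commutes with $\Sigma$.

Let $\theta$ be uniformly distributed. The Fourier coefficients of the law of the pair $(h_A(\theta),h_A(\theta+v))$ are, up to factors of modulus one,
$$\int_{\T^m}\exp2\pi i\big[(\ell+\ell')\cdot\theta+A(\ell-\ell')\cdot w(\theta)\big]\,d\theta.$$
They vanish if $\ell=\ell'\neq0$, and tend to zero as $A\to\infty$ if $\ell\neq\ell'$. So the law converges to the Lebesgue measure on $\T^m\times\T^m$.

Next, $h_A$ can be approximated in measure by diffeomorphisms $h$ which commute with $\Sigma$. Indeed, take finitely many small balls $B_i$, with centres $z_i$, whose images under $\Sigma$ are disjoint and fill most of $\T^m$. The free part of the action is a connected manifold of dimension at least two. Hence we can move the $z_i$ one at a time, by isotopies commuting with $\Sigma$, to points arbitrarily close to $h_A(z_i)$. Precompose the resulting diffeomorphism with one, also commuting with $\Sigma$, which contracts most of each $B_i$ into a tiny neighbourhood of $z_i$. This gives $h$.

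We thus have a diffeomorphism $h$, commuting with $\Sigma$, for which the law of $(h(\theta),h(\theta+v))$ is as close as we wish to the Lebesgue measure. Apply (\ref{kick}) with this $h$ and a small $\beta$ such that $\omega=\alpha+\beta$ is Diophantine. In the coordinates $\theta=h^{-1}(x)$ the new map is $R_\omega$ near $T$. So $T$ is rigid, and its only invariant measure is the image of the Lebesgue measure under $h$. Any $s$ for which $s\omega$ is close enough to $v$ gives (P4).

\medskip
{\em A strange attractor: (P5).} Choose the rational vector $\alpha$ so close to a Diophantine one that the orbits of $R_\alpha$ are $\delta/2$-dense in $T$. Take a ball $Q\subset W$ whose images under $\Sigma$ are disjoint. By Turaev's theorem on perturbations of the identity \cite{Tu}, arbitrarily $C^\infty$-close to the identity there is a diffeomorphism $\phi$, compactly supported in $Q$, with a non-trivial uniformly hyperbolic attractor.

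The map $(g\circ\phi^{-1}\circ g)\circ f\circ\phi$ is reversible and equals $R_\alpha$ near $T$. Its first-return map to $Q$ is $\phi$. If $W$ is thin, the orbit of the attractor of $\phi$ gives (P5). $\square$

\section{Persistence of tori}

The next lemma is a case of the reversible KAM theorem under R\"ussmann's non-degeneracy condition. That theorem is usually stated for analytic systems \cite{Se,BHS}, so we include a proof for smooth maps. It follows Moser's method of modifying terms \cite{Mo}, in the form given to it by Herman (see \cite{Fe}).\\

\noindent{\bf Lemma 3.} {\em Let $T$ be a rigid torus of $f$, and let $\varepsilon>0$. Every neighbourhood of $f$ contains a non-empty open subset of $\mathcal R$ in which each map has a KAM torus that is the graph over $T$ of a function smaller than $\varepsilon$. If $k=1$, such tori fill a set of positive volume.}\\

{\em Proof. Step 1: a normal form.} We work on $\T^m\times\T^k$, with $g(x,y)=(-x,y)$. Put $\sigma(y)=\frac1{2\pi}(\sin2\pi y_1,\dots,\sin2\pi y_k)$. Fix $\tau=m(m+2)$, and let $D_\gamma$ be the set defined by (\ref{dio}). For $\omega\in D_\gamma$ and a map $F$ close to $R_\omega$, we look for a representation
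\begin{equation}\label{moser}
F=\exp Z\circ H\circ N\circ H^{-1}\circ\exp Z.
\end{equation}
The unknowns are
$$\begin{array}{l}
H(x,y)=(x+u(x),\;y+v(x)+w(x)\sigma(y)),\\[2pt]
N=R_\omega+\nu,\qquad\nu=(O(|y|),O(|y|^2)),\\[2pt]
Z=(\lambda,\;\mu+\Lambda\sigma(y)).
\end{array}$$
Here the vector functions $u,v$ and the matrix function $w$ have zero mean, and $\lambda,\mu,\Lambda$ are constant. The right-hand side of (\ref{moser}) is a smooth tame function $\Phi(\omega,e)$ of $\omega$ and of $e=(u,v,w,\nu,Z)$.

We check that $\partial_e\Phi$ is invertible for all small $e$. Put
$$\xi=(DH)^{-1}\delta H=\big(a(x),\;b(x)+C(x)y+O(|y|^2)\big).$$
The triple $(a,b,C)$ is related to $(\delta u,\delta v,\delta w)$ by a pointwise linear map close to the identity. After transport by $H$ and $\exp Z$, the linearized equation with right-hand side $E$ reads
$$\xi\circ N-DN\,\xi+\delta\nu+L_e\,\delta Z=E,\qquad\mbox{where }L_0\,\delta Z=2\,\delta Z.$$
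The term $\delta\nu$ absorbs everything except the $x$-component at $y=0$ and the $1$-jet of the $y$-component at $y=0$. For these we get
$$\begin{array}{l}
b(x+\omega)-b(x)=(E-L_e\delta Z)_1,\\[2pt]
a(x+\omega)-a(x)=(E-L_e\delta Z)_2+n_1(x)b(x),\\[2pt]
C(x+\omega)-C(x)=(E-L_e\delta Z)_3+n_2(x)b(x)-Db(x+\omega)\,n_1(x).
\end{array}$$
The subscripts denote the corresponding Taylor coefficients, and $n_1=\partial_y\nu_x$, $n_2=\partial^2_y\nu_y$ at $y=0$.

This system is triangular. Each equation is solved with a fixed loss of derivatives if its right-hand side has zero mean. These three solvability conditions and the three normalizations of $\delta u,\delta v,\delta w$ form a finite linear system for $\delta Z$ and the means of $a,b,C$. It is invertible at $e=0$, hence for small $e$. So $\partial_e\Phi$ has a smooth tame inverse, with bounds uniform in $\omega\in D_\gamma$.

The Nash-Moser theorem \cite{Ham} states that a smooth tame map of tame Fr\'echet spaces, whose derivative has a smooth tame inverse on an open set, is locally invertible with a smooth tame inverse. Thus (\ref{moser}) has a unique small solution. The neighbourhoods and estimates are uniform in $\omega\in D_\gamma$.

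Suppose now that $F$ is reversible. Applying $F\mapsto gF^{-1}g$ to (\ref{moser}) gives another representation of the same type, in which $H$, $N$, $Z$ are replaced by $gHg$, $gN^{-1}g$ and $(\lambda,-\mu-\Lambda\sigma)$. By uniqueness, $H$ commutes with $g$, and $\mu=0$, $\Lambda=0$. Therefore {\em $H(\T^m\times\{0\})$ is a KAM torus of $F$ whenever $\lambda=0$}.

\medskip
{\em Step 2: dependence on parameters.} Let $F_0(x,y)=(x+\Omega(y),y)$, with $\Omega$ sufficiently $C^\infty$-close to a constant $\omega_0$, and let $F$ be a reversible map close to $F_0$. Apply Step 1 to
$$F^c(x,y)=F(x,y+c)-(0,c).$$
We get a solution $e(p)$ for every $p=(\omega,c)$ with $\omega\in D_\gamma$ close to $\omega_0$. For $F=F_0$ a solution exists for all $\omega$; it has $H=id$ and $\lambda=(\Omega(c)-\omega)/2$.

The solution is Whitney smooth in $p$. To see this, differentiate the equation $\Phi(\omega,e)=F^c$ formally at a point $p_0$. The inverse of $\partial_e\Phi$ yields a polynomial $e_{p_0}(p)$ of degree $m$ which solves the equation up to $O(|p-p_0|^{m+1})$. Let $p_1=(\omega_1,c_1)$ be a nearby point with $\omega_1\in D_\gamma$. The inverse of $\Phi(\omega_1,\cdot)$ is Lipschitz, with a fixed loss of derivatives, so
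$$e_{p_0}(p_1)-e(p_1)=O(|p_1-p_0|^{m+1}).$$
By induction on $i\leq m$, the $i$-th derivatives of $e_{p_0}$ and of $e_{p_1}$ at $p_1$ satisfy the same linear equations up to $O(|p_1-p_0|^{m+1-i})$, and hence differ by that much. These are Whitney's conditions. They hold uniformly for $F$ near $F_0$, and the coefficients of $e_{p_0}$ converge uniformly as $F\to F_0$.

By Whitney's extension theorem, $\lambda-(\Omega(c)-\omega)/2$ extends to a function of all $(\omega,c)$ which tends to zero in $C^m$ as $F\to F_0$. So the equation $\lambda=0$ defines a function $\omega=\tilde\Omega(c)$ which is $C^m$-close to $\Omega$. For every $c$ with $\tilde\Omega(c)\in D_\gamma$, the map $F$ has the KAM torus
\begin{equation}\label{tor}
\{(x+u_c(x),\;c+v_c(x)):\;x\in\T^m\}.
\end{equation}
By the same estimates, $u_c(x)$ and $v_c(x)$ are small and have small Lipschitz constants in $(x,c)$.

\medskip
{\em Step 3: the choice of the twist.} Call a curve $\Gamma(t)$ in $\R^m$ non-degenerate if its first $m$ derivatives are linearly independent at every point. Pyartli's estimate \cite{Py} says that if $|\varphi^{(i)}|\geq1$ on an interval, then the set $\{|\varphi|<\eta\}$ has length at most $C_i\eta^{1/i}$. It follows that, uniformly for curves $C^m$-close to a given compact non-degenerate curve,
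\begin{equation}\label{py}
\big|\{t:\;dist(\ell\cdot\Gamma(t),\Z)<\gamma|\ell|^{-\tau}\}\big|\leq C\gamma^{1/m}|\ell|^{-m-1}.
\end{equation}
The right-hand side is summable over $\ell$.

Let $f=R_\alpha$ near $T$, and let $\Gamma(t)=\alpha+(t,t^2,\dots,t^m)$ on a small interval around zero. By (\ref{py}) we can choose $\gamma$ so that $\{t:\Gamma(t)\in D_{2\gamma}\}$ has positive measure. Let $t_0$ be a density point of this set. Put
$$\Omega(y)=\Gamma(t_0+\kappa\sin2\pi y_1),$$
with $\kappa>0$ so small that Step 2 applies.

Replace $f$ in the tube by $f_0(x,y)=(x+\alpha+\chi(y)(\Omega(y)-\alpha),\,y)$. This is a small reversible perturbation, and it equals $F_0$ near $T$. By (\ref{glue}), every $f'\in\mathcal R$ close to $f_0$ coincides, in a fixed neighbourhood of $T$, with a reversible map $F$ of $\T^m\times\T^k$ close to $F_0$.

Let $c=(t,0,\dots,0)$, with $t$ in a small interval around zero. The curve $t\mapsto\Omega(c)$ is non-degenerate, and it lies in $D_{2\gamma}$ for $t$ in a set $J$ of positive measure. Consider the conditions (\ref{dio}) for $\tilde\Omega(c)$. By (\ref{py}), those with $|\ell|>L$ fail on less than half of $J$, for a suitable $L$ independent of $f'$. Those with $|\ell|\leq L$ hold on all of $J$ if $f'$ is close enough to $f_0$.

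So $f'$ has the tori (\ref{tor}) for a set of $t$ of positive measure. If $k=1$, their union is a bi-Lipschitz image of a set of positive volume. $\square$

\section{Generic large reversible cores}

{\em Proof of Theorem 1.} Let $\mathcal P$ be one of the countably many open sets of Lemma 2. Let $\mathcal O$ belong to a countable base of the space of continua in $M$. Denote by $\mathcal B(\mathcal O,\mathcal P)$ the interior of the set of maps $f\in\mathcal R$ which have a principal KAM torus $T\in\mathcal O$ with $(f,T)\in\mathcal P$.

We claim that {\em every map with a principal KAM torus $T\in\mathcal O$ lies in the closure of $\mathcal B(\mathcal O,\mathcal P)$}. Indeed, by Theorem 3 a small perturbation makes $T$ rigid. By Lemma 2 a further one gives a rigid pair $(f',T')\in\mathcal P$ with $T'\in\mathcal O$. By Lemma 3, arbitrarily close to $f'$ there is an open set of maps with a principal KAM torus close to $T'$. Since $\mathcal P$ and $\mathcal O$ are open, these maps belong to $\mathcal B(\mathcal O,\mathcal P)$.

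The boundary of an open set is nowhere dense. So a generic $f$ lies on the boundary of none of the sets $\mathcal B(\mathcal O,\mathcal P)$. Fix such an $f$. If $\mathcal O$ meets $\mathcal K(f)$, then it contains a principal KAM torus, and by the claim $f\in\mathcal B(\mathcal O,\mathcal P)$. Hence the set
$$\{K\in\mathcal K(f):\;(f,K)\in\mathcal P\}$$
is open and dense in $\mathcal K(f)$. It follows that a residual set of $K\in\mathcal K(f)$ satisfies (P1)--(P8) for all $j$. Take such a $K$.

By (P6) and (P7), $f|_K$ is minimal and uniquely ergodic. By (P4), there is a sequence of times along which the correlations of any two continuous functions, and so of any two $L^2$ functions, tend to zero. This excludes non-constant eigenfunctions, and (c) follows. A minimal set is chain-transitive, so (P1) and the equality $g(K)=K$ give (a). Property (P5) gives (d).

By (P2), $K$ is indecomposable. By (P3), its upper box dimension is $n$. By (P8), its topological dimension is at most $m$.

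Suppose that this dimension is less than $m$. Compose the projection $U'\to\T^m$ with a map $\T^m\to S^m$ of degree one. Every map from a compactum of dimension less than $m$ to $S^m$ is null-homotopic \cite{HW}. So the composition is null-homotopic on $K$, and therefore on a neighbourhood of $K$. This is impossible, because the neighbourhood contains a principal torus. This proves (b).

Finally, an isolated point of $\mathcal K(f)$ would be a torus and would also belong to our residual set, contrary to (b). So $\mathcal K(f)$ has no isolated points, and the residual set is uncountable in every non-empty open subset of $\mathcal K(f)$. $\square$\\

{\em Proof of Theorem 2.} Take $f$ as in the previous proof. For $k=1$, a principal torus divides $U$ into an upper and a lower part. Distinct KAM tori are disjoint, being minimal sets. So of any two principal KAM tori, one lies above the other.

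Call a principal KAM torus exceptional if it is the highest or the lowest among those which belong to some basic open set $\mathcal O$. There are at most countably many exceptional tori.

Let $T$ be non-exceptional, and let $W\subset U$ be an arbitrarily thin tube around it. There are principal KAM tori $T_+$ above $T$ and $T_-$ below $T$, both as close to $T$ as we wish. The tori which satisfy (P1) for a given $j$ are dense among the principal KAM tori. So we may assume that $T_\pm$ have absorbing neighbourhoods $V_\pm\subset W$.

Both tori are homologically non-trivial in $W$, so together they separate $T$ from the boundary of $W$. Thus the component $V_0$ of $M\setminus(T_+\cup T_-)$ which contains $T$ lies in $W$. It is invariant, and its boundary lies in $T_+\cup T_-$. Hence $V_0\cup V_+\cup V_-$ is an absorbing neighbourhood of $T$ inside $W$, and $T$ is a reversible core.

By Theorem 3 and Lemma 3, every map with a principal KAM torus lies in the closure of an open set of maps whose principal KAM tori fill a set of positive volume. A generic map is not on the boundary of this open set. The exceptional tori have zero total volume, so the last statement follows. $\square$\\

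\noindent{\bf Remarks.} 1. The property ``$\|Df^s\|<e^{\delta s}$ on $K$ for some $s\geq1$'' is open and holds for every rigid pair. Adding it to the list in Section 4 shows that the typical core has zero topological entropy. Its chaos is that of weak mixing; exponential instability occurs on the hyperbolic attractors and repellers which converge to it. We do not know whether a generic smooth map can have a core of positive entropy.

2. The condition $m\geq2$ is essential for the method: on a circle, the integral in (\ref{zero}) is positive. Whether generic two-dimensional reversible maps have strange cores is left open.

\end{document}
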